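\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\To}{\mathcal{T}^{1o}}

\title{A criterion for product approximation of determinantal processes,\\ and homology torsion in complexes of high degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write the kernel of a determinantal process as a sum of positive semidefinite matrices, and sample the summands independently. We prove that the resulting superposition can be coupled with the original process, up to a negligible fraction of the points, if and only if the two pair correlation functions are close in a normalized $\ell^2$ sense. The criterion holds for every Hermitian kernel on a finite set, with polynomial bounds in both directions. In particular, it decides when a determinantal process is close to a Poisson process. The same method couples the determinantal hyperforest of any complex of large minimum degree with its $1$-out complex.

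We also extend Kostochka's theorem on the number of spanning trees to every dimension, which makes the torsion growth theorem of M\'esz\'aros and Peled unconditional. Together, these results give a combinatorial formula for the torsion growth of hyperforests in irregular complexes. We deduce that the torsion is exponentially large whenever the degrees are large and comparable, although it needs only a sublinear number of generators.
\end{abstract}

\section{Introduction}

\subsection{Determinantal processes and their product models}

Let $U$ be a finite set and let $K$ be a Hermitian matrix indexed by $U$, with $0\preceq K\preceq I$. The determinantal process with kernel $K$ is the random set $\T\subset U$ for which $\PP(S\subset\T)=\det(K\restriction S)$ for all $S\subset U$ (see~\cite{Lyons03}). Uniform spanning trees and Kalai's hypertrees~\cite{Kalai} are the standard combinatorial examples. Their points obey global constraints, such as acyclicity, that independent choices do not respect.

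Nevertheless, M\'esz\'aros and Peled~\cite{MP} recently found that some of these processes can be turned into products of independent choices by changing a vanishing fraction of their points. They proved this for uniform spanning trees of graphs of large minimum degree, and for the processes associated with signed adjacency matrices of $C_4$-free biregular graphs with one degree fixed and the other tending to infinity. The second result has no rate, and its proof depends on the local limit computed for that class by Nachmias and Peled~\cite{NP}. This leaves open what makes a determinantal process close to a product measure. Our main result answers the question for all kernels, and for every product model obtained by splitting the kernel.

Put $\rho(u)=K(u,u)$ and $n=\Tr K=\E|\T|$. We discard the points with $\rho(u)=0$. We regard multisets as vectors in $\mathbb{N}^U$, and compare random multisets by the Wasserstein distance
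\[
d_W(X,X')=\min\E\|X-X'\|_1\,,
\]
where the minimum is over all couplings. For sets, $\|X-X'\|_1$ is the size of the symmetric difference.

Let $K=K_1+\dots+K_q$, where each $K_i$ is positive semidefinite. The \emph{product model} of this decomposition is the multiset $\cS=\T_1+\dots+\T_q$, where the $\T_i$ are independent determinantal processes with kernels $K_i$. For example, if $K=\sum_i\phi_i\phi_i^*$ for orthonormal vectors $\phi_i$, then $\cS$ consists of independent points with laws $|\phi_i|^2$. The processes $\T$ and $\cS$ have the same intensity $\rho$, and their pair correlation functions differ by
\[
J(u,v)=|K(u,v)|^2-\sum_{i=1}^q|K_i(u,v)|^2\,.
\]

\begin{theorem}\label{thmMain}
For every kernel $K$ and every decomposition as above,
\[
\frac{\theta^2}{48}\le\frac{d_W(\T,\cS)}{n}\le3\,\theta^{1/6}\,,
\qquad\text{where}\qquad
\theta=\frac1n\sum_{u,v\in U}\frac{J(u,v)^2}{\rho(u)\rho(v)}\,.
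\]
\end{theorem}

Thus, along any sequence of kernels and decompositions, $d_W(\T,\cS)=o(n)$ if and only if $\theta\to0$. No sparsity, regularity or local structure is assumed. Splitting $K$ into many equal parts gives the following.

\begin{corollary}\label{corPoisson}
Let $\mathcal P$ be the Poisson process on $U$ with intensity $\rho$. Then
\[
\frac{\theta_0^2}{48}\le\frac{d_W(\T,\mathcal P)}{n}\le3\,\theta_0^{1/6}\,,
\qquad\text{where}\qquad
\theta_0=\frac1n\sum_{u,v\in U}\frac{|K(u,v)|^4}{\rho(u)\rho(v)}\,.
\]
\end{corollary}

For instance, let $U$ be a finite abelian group and let $K$ be the projection onto the span of a set $A$ of characters. Then $|A|^3\theta_0$ is the number of solutions of $\chi_1\chi_2=\chi_3\chi_4$ in $A$. So the process is close to Poisson exactly when $A$ has additive energy $o(|A|^3)$.

Wasserstein bounds for determinantal processes were obtained earlier by Lyons and Thom~\cite{LT}, in terms of the trace distance between two kernels, and by Decreusefond and Vasseur~\cite{DV}, who used Stein's method to compare thinnings and superpositions with a Poisson process. In Theorem~\ref{thmMain} the kernel may be a projection, and neither process is thinned.

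\subsection{Row spaces and $1$-out processes}

In applications, the natural independent choices often come from vectors that are not orthogonal. Let $B$ be a real matrix with rows indexed by $V$ and columns indexed by $U$, and with no zero row. For matrices we write $n=|V|$ and $m=|U|$. Let $\T$ be the determinantal process whose kernel is the projection onto the row space of $B$. Independently for each $v\in V$, choose a column $R(v)$ with $\PP(R(v)=u)$ proportional to $B_{vu}^2$. The \emph{$1$-out process} $\To$ is the multiset of chosen columns. Replacing it by its underlying set can only bring it closer to $\T$.

\begin{theorem}\label{thmMatrix}
Scale the rows of $B$ to have length one, and put
\[
\beta=\frac1n\sum_{v\ne w}\Big(\sum_{u\in U}|B_{vu}B_{wu}|\Big)^2\,.
\]
Then $d_W(\T,\To)\le5n\beta^{1/3}$.
\end{theorem}

Call a matrix with entries in $\{0,\pm1\}$ a \emph{$k$-incidence matrix} if each column has between $2$ and $k+1$ nonzero entries, and any two rows are both nonzero in at most one column. We say that a column contains the rows in which it is nonzero. The degree $d_v$ of a row $v$ is the number of columns containing it. We write $\delta$ for the minimum degree and $\bar d$ for the average degree. A row $v$ shares a column with at most $kd_v$ other rows, so
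\begin{equation}\label{eqSparse}
\beta\le\frac k\delta\qquad\text{and}\qquad d_W(\T,\To)\le5n\Big(\frac k\delta\Big)^{1/3}\,.
\end{equation}

This contains the general coupling theorem of~\cite[Theorem~4]{MP}, with a polynomial rate, without regularity, and without the use of a local limit. For graphs, the rate $O(\log\delta/\sqrt\delta)$ of~\cite[Theorem~1]{MP} is better than ours. The bound~\eqref{eqSparse} also allows $k$ to grow. For Kalai's $k$-dimensional hypertree on $N$ vertices, we have $\delta=N-k$ and $|\T|=(1-k/N)n$. Hence $d_W(\T,\To)=o(n)$ if and only if $k=o(N)$.

\subsection{Enumeration and homology torsion of hyperforests}

Let $B$ be a $k$-incidence matrix, and let $B[S]$ denote the submatrix formed by the columns in $S$. Call $S$ a \emph{basis} if these columns form a basis of the real column space of $B$. For a basis $S$, let $t(S)$ be the order of the torsion subgroup of the cokernel $\Z^V/B[S]\Z^S$. Then
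\begin{equation}\label{eqWeights}
\PP(\T=S)=\frac{t(S)^2}{\tau(B)}\,,\qquad\text{where}\qquad\tau(B)=\sum_{S\text{ basis}}t(S)^2\,.
\end{equation}

The main example is the top boundary matrix of a finite $\ell$-dimensional polytopal complex whose $\ell$-cells have at most $k+1$ facets. Every $k$-dimensional simplicial complex is of this kind. The bases are then the spanning hyperforests, $t(S)$ is the order of the torsion of $H_{\ell-1}(S,\Z)$, and $\T$ is the determinantal hyperforest of Lyons~\cite{Lyons09}. For the complete simplicial complex, $\tau(B)$ is given by Kalai's formula~\cite{Kalai}.

For a connected graph, $\tau(B)$ counts spanning trees. When the degrees are large, this number is the product of the degrees up to a factor $e^{o(n)}$. This was proved by Alon~\cite{Alon} for regular graphs and by Kostochka~\cite{Kostochka} in general. We prove the same statement in every dimension. Below, $C_k$ denotes a constant depending only on $k$.

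\begin{theorem}\label{thmCount}
Every $k$-incidence matrix with minimum degree $\delta\ge2$ satisfies
\[
\exp\left(-C_k\,n\Big(\frac{\log\delta}{\delta}\Big)^{1/k}\log\delta\right)\prod_{v\in V}d_v\le\tau(B)\le\prod_{v\in V}d_v\,.
\]
\end{theorem}

For $k=1$, the error term is the same as Kostochka's.

M\'esz\'aros~\cite{MesTorsion} showed that the torsion of Kalai's hypertree grows at an exponential rate $c_k$, which is positive for $k\ge2$. The same limit was obtained in~\cite[Theorem~8]{MP} for $d$-regular polytopal complexes with $d\to\infty$, under the hypothesis that $n^{-1}\log\tau(B)-\log d\to0$. That hypothesis was verified there under spectral and homological conditions. By Theorem~\ref{thmCount}, it always holds.

\begin{corollary}\label{corRegular}
Fix $k$ and $\ell$. Consider any sequence of finite $\ell$-dimensional polytopal complexes in which every $\ell$-cell has $k+1$ facets and each of the $n$ cells of dimension $\ell-1$ lies in $d$ cells of dimension $\ell$. If $d\to\infty$, then $n^{-1}\log t(\T)\to c_k$ in probability.
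\end{corollary}

In irregular complexes, the growth rate can be read off from the $1$-out process. For a multiset $S$ of $n$ columns, let $N(S)$ be the number of choice functions $R$ that produce $S$.

\begin{theorem}\label{thmFormula}
Every $k$-incidence matrix with minimum degree $\delta\ge2$ satisfies
\[
\E\Big|\log t(\T)^2-\E\log N(\To)\Big|\le C_k\,n\,\delta^{-1/(2k+1)}\log\bar d\,.
\]
\end{theorem}

The error is $o(n)$ as long as $\log\bar d=o(\delta^{1/(2k+1)})$. In this range, the theorem is an approximate higher dimensional form of Joyal's correspondence between functions and trees~\cite{Joyal}. To exponential order, the weight $t(S)^2$ of a typical hyperforest is the number of functions that give a typical $1$-out complex. In particular, the growth rate does not depend on the signs in $B$.

Our last result says that the homology is large, but has few generators.

\begin{theorem}\label{thmGroup}
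Let $B$ be a $k$-incidence matrix with minimum degree $\delta\ge2$.
\begin{enumerate}[(a)]
\item For all $k\ge2$ and $\Lambda\ge1$, there is $c>0$ with the following property. If every column contains exactly $k+1$ rows and all degrees are at most $\Lambda\delta$, then $t(\T)\ge e^{cn}$ with probability tending to $1$ as $\delta\to\infty$.
\item The minimum number of generators of the cokernel of $B[\T]$ has expectation at most $C_k\,n\,\delta^{-1/(2k+1)}$.
\end{enumerate}
\end{theorem}

For a hyperforest, $H_{\ell-1}(\T,\Z)$ is a subgroup of this cokernel, so (b) bounds its homology over all fields at once. Sublinear bounds were known for the rational homology of the $1$-out complex of the simplex~\cite{LP}, and for the mod $p$ homology of Kalai's two-dimensional hypertree~\cite{MesMod2,MesModp}. See~\cite{CL} for the finer Cohen--Lenstra question in the latter case.

\medskip
Section~\ref{secPrelim} collects the tools that we use. Section~\ref{secMain} proves Theorem~\ref{thmMain} and Corollary~\ref{corPoisson}, and Section~\ref{secMatrix} proves Theorem~\ref{thmMatrix}. The proof of Theorem~\ref{thmCount} in Section~\ref{secCount} is independent of the couplings. The two are combined in Section~\ref{secTorsion} to give Theorems~\ref{thmFormula} and~\ref{thmGroup}.

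\section{Preliminaries}\label{secPrelim}

The coupling theorems use only Section~\ref{secSystems}. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_2$ is the Hilbert--Schmidt norm. Standard basis vectors are denoted by $e_u$, and $z^X=\prod_uz_u^{X_u}$.

\subsection{Positive systems}\label{secSystems}

A \emph{positive system} is a family $\mathbf A=(A_u)_{u\in U}$ of positive semidefinite operators on a finite dimensional Hilbert space, with $A=\sum_uA_u\preceq I$. It defines a random multiset $X_{\mathbf A}$ by
\begin{equation}\label{eqPGF}
\E\,z^{X_{\mathbf A}}=\det\Big(I+\sum_{u\in U}(z_u-1)A_u\Big)\,.
\end{equation}
Such polynomials are familiar from the theory of mixed discriminants, see for example~\cite{MSS}.

To see that~\eqref{eqPGF} defines a law, write each $A_u$ as $\sum_{x\in\tilde U_u}w_xw_x^*$, and let $\tilde U$ be the disjoint union of the index sets $\tilde U_u$. For $S\subset\tilde U$, let $\Gamma(S)$ be the Gram determinant of $(w_x)_{x\in S}$, and let $E_S$ be an isometry onto the orthogonal complement of these vectors. Every operator $Q$ satisfies
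\begin{equation}\label{eqExpand}
\det\Big(Q+\sum_{x\in\tilde U}z_xw_xw_x^*\Big)=\sum_{S\subset\tilde U}\Gamma(S)\det(E_S^*QE_S)\,z^S\,.
\end{equation}
Indeed, for invertible $Q$ the coefficient of $z^S$ is $\det Q\cdot\det(w_x^*Q^{-1}w_y)_{x,y\in S}$, and Jacobi's formula for complementary minors gives~\eqref{eqExpand}. The general case follows by continuity. For $Q=I-A$, the coefficients are nonnegative and sum to one. They are the law of a random set $\tilde X\subset\tilde U$, and $X_{\mathbf A}=(|\tilde X\cap\tilde U_u|)_{u\in U}$.

Three properties follow from~\eqref{eqPGF}.
\begin{enumerate}[(i)]
\item If $A_u=w_uw_u^*$, then $X_{\mathbf A}$ is determinantal with kernel $(w_u^*w_v)_{u,v\in U}$.
\item A direct sum of systems gives the sum of independent multisets.
\item The system $(1-\varepsilon)\mathbf A$ corresponds to deleting each point independently with probability $\varepsilon$. Hence $d_W(X_{\mathbf A},X_{(1-\varepsilon)\mathbf A})\le\varepsilon\Tr A$.
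\end{enumerate}
We also use Kantorovich duality: $d_W(X,X')$ is the supremum of $\E f(X)-\E f(X')$ over the functions $f:\mathbb N^U\to\mathbb R$ that are $1$-Lipschitz for $\|\cdot\|_1$.

\subsection{The row lattice}\label{secLattice}

For a discrete subgroup $L$ of Euclidean space, let $\vol(L)$ be its covolume in its linear span. If $L'\subset L$ and $L/L'$ is torsion-free, we identify $L/L'$ with the orthogonal projection of $L$ to $(L')^\perp$. Then $\vol(L)=\vol(L')\vol(L/L')$.

Let $L\subset\Z^U$ be the lattice generated by the rows of an integer matrix $B$ of rank $r$, and let the rows of $D$ be a basis of $L$. Integer row operations turn $B$ into $D$ followed by $n-r$ zero rows. So $t(S)=|\det D[S]|$ for every basis $S$. The Cauchy--Binet formula now gives~\eqref{eqWeights}, together with
\begin{equation}\label{eqTauVol}
\tau(B)=\vol(L)^2\,.
\end{equation}
Since $t(S)$ divides every $r\times r$ minor of $B[S]$, Hadamard's inequality gives $t(S)\le(k+1)^{n/2}$ for $k$-incidence matrices.

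\subsection{Concentration and matchings}

\begin{lemma}[Pemantle and Peres~\cite{PP}]\label{lemPP}
Let $\T$ be determinantal with a projection kernel of rank $r$, and let $f$ be $1$-Lipschitz on $\{0,1\}^U$. Then $\PP(f(\T)-\E f(\T)\ge a)\le e^{-a^2/(8r)}$ for all $a\ge0$.
\end{lemma}

A fractional matching of a graph is a nonnegative function on the edges whose sum at each vertex is at most one. Put $\varphi(x)=-x\log x+(1-x)\log(1-x)$. The next lemma extends an inequality of Gurvits for permanents. We have dropped a nonnegative term from its right side.

\begin{lemma}[Lelarge~\cite{Lelarge}]\label{lemLelarge}
For every fractional matching $p$ of a finite bipartite graph and every $z>0$,
\[
\log\sum_{M\text{ matching}}z^{|M|}\ge\sum_e\big(p_e\log z+\varphi(p_e)\big)\,.
\]
\end{lemma}

\section{The pair correlation criterion -- Proof of Theorem~\ref{thmMain}}\label{secMain}

\subsection{Proof outline}

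We realize $\T$ and $\cS$ by two positive systems on the same Hilbert space, the second being the block diagonal part of the first. After a slight thinning, we move from one system to the other along a straight line. The derivative of the law is a signed flow that adds one point at a time, at rates that are linear in a random operator $G$. An exact identity gives the first two moments of $G$. They show that the rates have mean zero, and that their variances are controlled by $\theta$. For the lower bound, we use $J$ itself as a test function.

\subsection{Interpolating between two systems}

\begin{lemma}\label{lemG}
Let $\mathbf A$ be a positive system with $A\preceq(1-\varepsilon)I$. There is a random positive semidefinite operator $G$, defined jointly with $X=X_{\mathbf A}$, such that every Hermitian $Y$ satisfies
\begin{equation}\label{eqMaster}
\det\Big(I+Y+\sum_u(z_u-1)A_u\Big)=\E\big[\det(I+YG)\,z^X\big]\,.
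\end{equation}
Moreover,
\begin{equation}\label{eqMoments}
\E G=I\,,\qquad\Var\Tr(YG)\le\frac{\|Y\|_2^2}{\varepsilon}\,,\qquad\E\|G-I\|_2^2\le\frac{\Tr A}{\varepsilon}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $Q=I-A\succeq\varepsilon I$, let $\tilde X$ be as in Section~\ref{secSystems}, and put
\[
G=E_{\tilde X}\big(E_{\tilde X}^*QE_{\tilde X}\big)^{-1}E_{\tilde X}^*\,.
\]
Then $\det(E_{\tilde X}^*(Q+Y)E_{\tilde X})=\det(E_{\tilde X}^*QE_{\tilde X})\det(I+YG)$. Applying~\eqref{eqExpand} to $Q+Y$ gives~\eqref{eqMaster}. The operator $Q^{1/2}GQ^{1/2}$ is an orthogonal projection, so $0\preceq G\preceq Q^{-1}\preceq\varepsilon^{-1}I$.

Set all $z_u=1$ in~\eqref{eqMaster} and compare the terms of degree one and two in $Y$. We obtain $\E G=I$ and
\[
\E\big[(\Tr YG)^2-\Tr(YGYG)\big]=(\Tr Y)^2-\Tr Y^2\,.
\]
Therefore,
\[
\Var\Tr(YG)\le\E\Tr(YGYG)\le\varepsilon^{-1}\E\Tr(YGY)=\varepsilon^{-1}\|Y\|_2^2\,.
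\]
Finally, $\E\Tr G^2\le\E\Tr(GQ^{-1})=\Tr Q^{-1}$. Hence
\[
\E\|G-I\|_2^2=\E\Tr G^2-\Tr I\le\Tr(Q^{-1}-I)=\Tr(AQ^{-1})\le\varepsilon^{-1}\Tr A\,.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemInterpolation}
Let $\mathbf A^0$ and $\mathbf A^1$ be positive systems on the same space, each of total trace at most $n$, and let $0<\varepsilon<1$. Put $Y_u=A_u^1-A_u^0$. Let $G_s$ be the operator of Lemma~\ref{lemG} for the system $\big((1-\varepsilon)(A^0_u+sY_u)\big)_{u\in U}$. Then
\[
d_W(X_{\mathbf A^0},X_{\mathbf A^1})\le2\varepsilon n+\sup_{0\le s\le1}\sum_{u\in U}\E|\Tr(Y_uG_s)|\,.
\]
\end{lemma}

\begin{proof}
Let $X_s$ be the multiset of the system at time $s$. By~\eqref{eqPGF} and the part of~\eqref{eqMaster} that is linear in $Y$,
\[
\frac{d}{ds}\E\,z^{X_s}=(1-\varepsilon)\sum_u(z_u-1)\,\E\big[\Tr(Y_uG_s)\,z^{X_s}\big]\,.
\]
This is an identity between polynomials in $z$. Given $f:\mathbb N^U\to\mathbb R$, apply the linear functional $z^S\mapsto f(S)$ to get
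\[
\frac{d}{ds}\E f(X_s)=(1-\varepsilon)\sum_u\E\big[\Tr(Y_uG_s)\big(f(X_s+e_u)-f(X_s)\big)\big]\,.
\]
For $1$-Lipschitz $f$, the absolute value of the right side is at most $\sum_u\E|\Tr(Y_uG_s)|$. Integrating over $s$ bounds $d_W(X_0,X_1)$ by the supremum in the statement. The two thinnings cost at most $\varepsilon n$ each.
\end{proof}

\subsection{Constructing the coupling}

Since $d_W(\T,\cS)\le2n$, we may assume that $\theta<1$. In the direct sum of $q$ copies of $\mathbb C^U$, consider the vectors
\[
w_u=\big(K_1^{1/2}e_u,\dots,K_q^{1/2}e_u\big)\,,
\]
whose Gram matrix is $K$. Let $A_u^0=w_uw_u^*$, and let $A_u^1$ be the block diagonal part of $A_u^0$. By (i) and (ii), these are positive systems for $\T$ and $\cS$. The differences $Y_u$ satisfy
\[
\Tr Y_u=0\,,\qquad\Tr(Y_uY_v)=\Tr(A_u^0A_v^0)-\Tr(A_u^1A_v^1)=J(u,v)\,.
\]

Fix $s$. We work in the real Hilbert space of Hermitian operators, with inner product $\Tr(YY')$. Let $\Sigma$ be the covariance operator of $G_s$ on this space. By~\eqref{eqMoments}, $\|\Sigma\|\le1/\varepsilon$ and $\Tr\Sigma\le n/\varepsilon$. Thus $\|\Sigma\|_2\le\sqrt n/\varepsilon$. On the same space, the operator $\Theta=\sum_u\rho(u)^{-1}Y_u\otimes Y_u$ has
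\[
\|\Theta\|_2^2=\sum_{u,v}\frac{\Tr(Y_uY_v)^2}{\rho(u)\rho(v)}=\theta n\,.
\]
Each $\Tr(Y_uG_s)$ has mean $\Tr Y_u=0$. Two applications of the Cauchy--Schwarz inequality give
\[
\Big(\sum_u\E|\Tr(Y_uG_s)|\Big)^2\le n\sum_u\frac{\Var\Tr(Y_uG_s)}{\rho(u)}=n\Tr(\Sigma\Theta)\le n\|\Sigma\|_2\|\Theta\|_2\le\frac{n^2\sqrt\theta}{\varepsilon}\,.
\]
By Lemma~\ref{lemInterpolation}, $d_W(\T,\cS)\le n(2\varepsilon+\theta^{1/4}\varepsilon^{-1/2})$. Choosing $\varepsilon=\theta^{1/6}$, or letting $\varepsilon\to0$ if $\theta=0$, proves the upper bound.

\subsection{The lower bound}

Put $h(u,v)=J(u,v)/(\rho(u)\rho(v))$. Both $|K(u,v)|^2$ and $\sum_i|K_i(u,v)|^2$ are at most $\rho(u)\rho(v)$. Since $K^2\preceq K$ and $K_i^2\preceq K_i$, the sum of each over $v$ is at most $\rho(u)$. Hence
\[
|h(u,v)|\le1\,,\qquad\sum_v\rho(v)|h(u,v)|\le2\,.
\]
Regard a multiset $X$ as a collection of distinct particles, and let $F(X)$ be the sum of $h(x,y)$ over ordered pairs of distinct particles. The expected number of such pairs located at $(u,v)$ is $\rho(u)\rho(v)-|K(u,v)|^2$ for $\T$, and $\rho(u)\rho(v)-\sum_i|K_i(u,v)|^2$ for $\cS$. Thus $\E F(\cS)-\E F(\T)=\theta n$.

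For a particle $x$ of $X$, let $a_X(x)=\sum_{y\ne x}|h(x,y)|$, where $y$ runs over the other particles of $X$. Both $\T$ and $\cS$ are images of determinantal processes. So, by Hadamard's inequality, the expected number of tuples of distinct particles at $(u_1,\dots,u_j)$ is at most $\rho(u_1)\cdots\rho(u_j)$. For $X=\T$ and for $X=\cS$, this gives
\[
\E\sum_{x\in X}a_X(x)^2\le\sum_u\rho(u)\Big[\Big(\sum_v\rho(v)|h(u,v)|\Big)^2+\sum_v\rho(v)h(u,v)^2\Big]\le6n\,.
\]
Take an optimal coupling, and pair as many particles of $\T$ as possible with particles of $\cS$ at the same location. There are $\|\T-\cS\|_1$ unpaired particles. The difference $|F(\cS)-F(\T)|$ is at most twice the sum of $a_X(x)$ over these particles, where $X$ is the multiset to which $x$ belongs. By the Cauchy--Schwarz inequality,
\[
\theta n\le2\sqrt{12n\,d_W(\T,\cS)}\,.
\]
This completes the proof of Theorem~\ref{thmMain}.

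\subsection{Proof of Corollary~\ref{corPoisson}}

Take $K_i=K/q$ for all $i$, so that $\theta=(1-1/q)^2\theta_0$. With $Z=\operatorname{diag}(z_u)$, the generating function of $\cS$ is $\det(I+(Z-I)K/q)^q$. As $q\to\infty$, it converges to $\exp\sum_u\rho(u)(z_u-1)$. So $\cS$ converges to $\mathcal P$ in distribution. The expected sizes are equal, hence $d_W(\cS,\mathcal P)\to0$, and the corollary follows from Theorem~\ref{thmMain}.

\section{Coupling with the $1$-out process -- Proof of Theorem~\ref{thmMatrix}}\label{secMatrix}

We may assume that $\beta<1$. Let $\tilde B$ be obtained from $B$ by replacing every nonzero singular value by $1$. Then $\tilde B^T\tilde B$ is the projection onto the row space of $B$. Summing over the nonzero eigenvalues $\lambda$ of $BB^T$,
\[
\|B-\tilde B\|_2^2=\sum_\lambda(\sqrt\lambda-1)^2\le\|BB^T-I\|_2^2\le\beta n\,.
\]
Let $b_u$ and $\tilde b_u$ be the columns of $B$ and $\tilde B$. The system $A_u^0=\tilde b_u\tilde b_u^T$ gives $\T$. Let $A_u^1$ be the diagonal part of $b_ub_u^T$. This system has generating function $\prod_v\sum_uB_{vu}^2z_u$, so it gives $\To$.

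For the operator $G=G_s$ of Lemma~\ref{lemInterpolation}, we have
\[
|\Tr(Y_uG)|\le\big|(\tilde b_u-b_u)^TG(\tilde b_u+b_u)\big|+\sum_{v\ne w}|B_{vu}B_{wu}|\,|G_{vw}|\,.
\]
Since $G\succeq0$ and $\E G=I$, the first term has expectation at most $\|\tilde b_u-b_u\|\,\|\tilde b_u+b_u\|$. The sum of these bounds over $u$ is at most $\|\tilde B-B\|_2\|\tilde B+B\|_2\le2n\sqrt\beta$. The sum of the second term over $u$ is at most $\sqrt{\beta n}\,\|G-I\|_2$, which has expectation at most $n\sqrt{\beta/\varepsilon}$ by~\eqref{eqMoments}. Therefore,
\[
d_W(\T,\To)\le n\big(2\varepsilon+2\sqrt\beta+\sqrt{\beta/\varepsilon}\big)\,.
\]
The theorem follows by choosing $\varepsilon=\beta^{1/3}$, or by letting $\varepsilon\to0$ if $\beta=0$.

\section{Counting hyperforests -- Proof of Theorem~\ref{thmCount}}\label{secCount}

A maximal independent set of rows generates a sublattice of finite index in the row lattice $L$. So the upper bound follows from~\eqref{eqTauVol} and Hadamard's inequality.

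For the lower bound, we set aside a small random set of rows, so that almost every other row has many columns of its own. A related use of a small generating set to bound torsion appears in~\cite{AGN}. The degrees of the rows set aside are recovered from the following rough estimate.

\subsection{A bound within an exponential factor}

\begin{lemma}\label{lemRough}
Every $k$-incidence matrix, possibly with zero rows, satisfies
\[
\tau(B)\ge(4e^k)^{-n}\prod_{v\in V}\max(1,d_v)\,.
\]
\end{lemma}

\begin{proof}
Give the rows independent uniform labels $x_v\in[0,1]$. Let $D_v$ be the number of columns in which $v$ is the row with the largest label. Choose one such column for each $v$ with $D_v\ge1$. The chosen columns contain a triangular minor with nonzero diagonal, so they are independent and extend to a basis. Different choices give different sets, and a basis has at most $2^n$ subsets. Since $t(S)\ge1$,
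\[
\tau(B)\ge2^{-n}\prod_v\max(1,D_v)\ge4^{-n}\prod_v(1+D_v)\,.
\]
Suppose that $d_v\ge1$. Given $x_v$, the variable $D_v$ is a sum of independent indicators, and its mean is some $\mu\ge x_v^kd_v$. The conditional expectation of $(1+D_v)^{-1}=\int_0^1y^{D_v}dy$ is at most $\int_0^1e^{-\mu(1-y)}dy\le1/\mu$. By Jensen's inequality, $\E\log(1+D_v)\ge\E\log(x_v^kd_v)=\log d_v-k$. The lemma follows by taking logarithms and expectations.
\end{proof}

\subsection{Splitting the row lattice}

By Lemma~\ref{lemRough}, we may assume that $\delta$ is large in terms of $k$. Put
\[
s=\Big(\frac{16\log\delta}{\delta}\Big)^{1/k}<1\,,\qquad\gamma=\frac{s^k}2\ge\frac1\delta\,.
\]
Let $A\subset V$ contain each row independently with probability $s$. For $v\in V$, let $U_v$ be the set of columns that contain $v$ and have all their other rows in $A$. Call $v$ \emph{good} if $|U_v|\ge\gamma d_v$, and \emph{bad} otherwise.

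The size of $U_v$ is a sum of independent indicators with mean at least $s^kd_v$. By Chernoff's bound, $v$ is bad with probability at most $e^{-s^kd_v/8}\le d_v^{-2}$. We can therefore fix $A$ so that
\begin{equation}\label{eqSeeds}
|A|+\sum_{v\text{ bad}}(1+\log d_v)\le sn+\frac n\delta\le2sn\,.
\end{equation}
Let $V_0$ be the set of good rows outside $A$. For $v\in V_0$, a column in $U_v$ contains no other row of $V_0$.

Write $r_v\in\Z^U$ for the row $v$ of $B$, and let $L_0$ be the lattice generated by $\{r_v:v\in V_0\}$. Let $\psi$ be the restriction to the columns that have all their rows in $A$, and put $L_1=L\cap\ker\psi$. Then $L_0\subset L_1\subset L$. We estimate the three steps separately.

\medskip\noindent\emph{The lattice $L_0$.}
Let $M$ be the Gram matrix of the vectors $r_v/\sqrt{d_v}$ for $v\in V_0$. Restricting to the columns in the sets $U_v$ shows that $M\succeq\gamma I$. Also, $\Tr(M-I)=0$, and $\|M-I\|_2^2\le kn/\delta$ as in~\eqref{eqSparse}. For $x\ge\gamma$, we have
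\[
\log x\ge(x-1)-4(1+\log\delta)(x-1)^2\,,
\]
as one sees by considering $x\ge1/2$ and $x<1/2$ separately. Applying this to the eigenvalues of $M$ gives
\begin{equation}\label{eqL0}
\log\vol(L_0)^2\ge\sum_{v\in V_0}\log d_v-O_k\Big(\frac{n\log\delta}{\delta}\Big)\,.
\end{equation}

\medskip\noindent\emph{The quotient $L_1/L_0$.}
For each $v\in V_0$, choose a uniform column $u(v)\in U_v$. Define a random integer linear map on $\mathbb R^U$ by
\[
\pi x=x-\sum_{v\in V_0}B_{v,u(v)}\,x_{u(v)}\,r_v\,.
\]
Its kernel is the span of $L_0$, and every integer vector in its kernel lies in $L_0$. In particular, $L_1/L_0$ is torsion-free.

Each column has at most $k+1$ nonzero entries, so $\|\sum_vy_vr_v\|^2\le(k+1)\sum_vd_vy_v^2$ for all real $y_v$. The sets $U_v$ for $v\in V_0$ are disjoint and have size at least $\gamma d_v$. Hence
\[
\E\|\pi x\|^2\le2\|x\|^2+2(k+1)\sum_{v\in V_0}d_v\,\E x_{u(v)}^2\le4(k+1)\delta\,\|x\|^2\,.
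\]
Let the columns of a matrix $F$ be a basis of $L_1/L_0$, viewed inside $L_0^\perp$. Their number is $j\le n-|V_0|\le2sn$. Since $\pi$ vanishes exactly on the span of $L_0$, the matrix $\pi F$ has integer entries and independent columns. So $\det(F^T\pi^T\pi F)\ge1$. By the concavity of $\log\det$,
\[
0\le\log\det\big(F^T\,\E[\pi^T\pi]\,F\big)\le\log\det(F^TF)+j\log(4(k+1)\delta)\,.
\]
Thus,
\begin{equation}\label{eqL1}
\log\vol(L_1/L_0)^2\ge-O_k(sn\log\delta)\,.
\end{equation}

\medskip\noindent\emph{The quotient $L/L_1$.}
The map $\psi$ does not increase lengths, and it maps $L/L_1$ isomorphically onto $\psi(L)$. The latter is the row lattice of the submatrix of $B$ formed by the rows in $A$ and the columns contained in $A$. In this submatrix, a row $v$ has degree $|U_v|$. By~\eqref{eqTauVol} and Lemma~\ref{lemRough},
\begin{equation}\label{eqL2}
\log\vol(L/L_1)^2\ge\sum_{v\in A\text{ good}}\log d_v-O_k(sn\log\delta)\,.
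\end{equation}

Adding~\eqref{eqL0}, \eqref{eqL1} and~\eqref{eqL2}, and using~\eqref{eqSeeds} for the bad rows, we obtain
\[
\log\tau(B)\ge\sum_{v\in V}\log d_v-O_k(sn\log\delta)\,.
\]
This proves Theorem~\ref{thmCount}.

\section{Homology torsion}\label{secTorsion}

Throughout this section, $B$ is a $k$-incidence matrix. Note that $n>\delta$ and $m\le n\bar d$. Both $\log t(\T)$ and $\log N(\To)$ are $O_k(n)$, and the cokernel has at most $n$ generators. So we may assume that $\delta$ is large.

\subsection{The growth rate -- Proof of Theorem~\ref{thmFormula}}

Write $\Ent$ for Shannon entropy. By~\eqref{eqWeights} and the definition of $N$,
\[
\Ent(\T)=\log\tau(B)-\E\log t(\T)^2\,,\qquad
\Ent(\To)=\sum_v\log d_v-\E\log N(\To)\,.
\]
Take an optimal coupling, and let $D=\To-\T\in\Z^U$. Each of the two processes is determined by the other one and $D$, so their entropies differ by at most $\Ent(D)$. Compare the law of $D$ with the probability measure on $\Z^U$ proportional to $\bar d^{\,-2\|x\|_1}$. Gibbs' inequality gives
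\[
\Ent(D)\le2\log\bar d\cdot\E\|D\|_1+m\log\frac{1+\bar d^{\,-2}}{1-\bar d^{\,-2}}=O_k\big(n\delta^{-1/3}\log\bar d\big)\,,
\]
where we used~\eqref{eqSparse}. Together with Theorem~\ref{thmCount}, this yields
\[
\big|\E\log t(\T)^2-\E\log N(\To)\big|=O_k\big(n\delta^{-1/(2k+1)}\log\bar d\big)\,.
\]

It remains to show that $\log t(\T)^2$ is concentrated. Since $\sqrt n\log(m+1)=O(n\delta^{-1/3}\log\bar d)$, this follows from~\eqref{eqWeights} and the next lemma. Its proof is the standard deduction of equipartition from concentration of measure, compare~\cite{MS}.

\begin{lemma}
Let $\T$ be determinantal with a projection kernel of rank $r\ge1$ on $m$ points, and put $\iota(S)=-\log\PP(\T=S)$. Then $\E|\iota(\T)-\E\iota(\T)|=O(\sqrt r\log(m+1))$.
\end{lemma}

\begin{proof}
Fix $y>0$. Let $a$ be the smallest number for which $\mathcal A=\{S:\iota(S)\le a\}$ has probability at least $e^{-y}$. Then $|\mathcal A|\le e^a$ and $\PP(\iota(\T)<a)\le e^{-y}$.

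Apply Lemma~\ref{lemPP} to the Hamming distance from $\mathcal A$ and to its negative. The mean distance is at most $\sqrt{8ry}$, so the distance exceeds $j=2\sqrt{8ry}$ with probability at most $e^{-y}$. At most $e^a(m+1)^j$ sets lie within distance $j$ of $\mathcal A$. Those among them with $\iota>a+j\log(m+1)+y$ have total probability at most $e^{-y}$.

Thus $\iota(\T)$ lies in an interval of length $j\log(m+1)+y$ with probability at least $1-3e^{-y}$. For an independent copy $\T'$, we get
\[
\PP\Big(|\iota(\T)-\iota(\T')|>2\sqrt{8ry}\log(m+1)+y\Big)\le6e^{-y}\,.
\]
Integrating this tail bound proves the lemma.
\end{proof}

\subsection{Exponential growth -- Proof of Theorem~\ref{thmGroup}(a)}

By Theorem~\ref{thmFormula} and Markov's inequality, it suffices to show that $\E\log N(\To)\ge c'n$ for large $\delta$, with $c'=c'(k,\Lambda)>0$. Implied constants in this proof may depend on $k$ and $\Lambda$.

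\medskip\noindent\emph{Step 1: passing to almost perfect matchings.}
For a multiset $S$ of $n$ columns, consider the bipartite incidence graph between $V$ and the $n$ particles of $S$. Let $\per(S)$ be its number of perfect matchings. Then $N(S)=\per(S)/S!$, where $S!=\prod_uS_u!$. For $0<\xi<1$, put $Z_\xi(S)=\sum_M\xi^{\,n-|M|}$, where the sum is over all matchings of this graph.

Listing the particles in order and counting the matchings with $n-j$ edges, we find
\[
\sum_S\frac{Z_\xi(S)}{S!}=\sum_{j=0}^n\frac{\xi^jm^j}{j!}\sum_{\substack{V'\subset V\\|V'|=n-j}}\ \prod_{v\in V'}d_v\,.
\]
Now $\PP(\To=S)=\per(S)/(S!\prod_vd_v)$ and $m\le\Lambda\delta n$. Therefore,
\[
\E\frac{Z_\xi(\To)}{\per(\To)}\le\sum_{j=0}^n\binom nj\frac{(\xi m/\delta)^j}{j!}\le e^{2n\sqrt{\Lambda\xi}}\,.
\]
This is an analogue for permanents of an estimate for determinants in~\cite{MesTorsion}. Each column is chosen at most $(k+1)/\delta$ times in expectation, so $\E\log(\To!)\le\E\sum_u\binom{\To_u}2=O(n/\delta)$. By Jensen's inequality,
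\begin{equation}\label{eqNZ}
\E\log N(\To)\ge\E\log Z_\xi(\To)-2n\sqrt{\Lambda\xi}-O(n/\delta)\,.
\end{equation}

\medskip\noindent\emph{Step 2: an almost stationary flow.}
Draw an arrow from each row $v$ to each of the $k$ other rows of $R(v)$. Let $P$ be the transition matrix of the walk that follows a uniform outgoing arrow. Put $f_0(v)=d_v/\delta$ and $f_j=f_0P^j$. We claim that, for fixed $j$ and large $\delta$,
\begin{equation}\label{eqL2flow}
\E\|f_j\|_2^2\le3\Lambda^2n\,.
\end{equation}
Similar second moment bounds are used for random digraphs in~\cite{BCS}.

The quantity $\|f_j\|_2^2$ is a sum over pairs of directed walks of length $j$ with a common endpoint. A pair starting at $v$ and $v'$ has weight $f_0(v)f_0(v')k^{-2j}$. There are $O_j(n\delta^{h-1})$ possible pairs that visit exactly $h$ rows. Every row $x$ from which a walk departs must choose a prescribed column, which has probability $1/d_x\le1/\delta$. There are at least $h-1$ such rows.

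If a walk also departs from the common endpoint, there are $h$ such rows. These pairs contribute $O_j(n/\delta)$. If some row has two different successors, then the three rows must lie in one column. Any two of them leave at most $k$ choices for the third, so these pairs also contribute $O_j(n/\delta)$.

Each remaining pair consists of two simple paths that meet at a row $x$, share their last $i$ steps from $x$ onwards, and are otherwise disjoint. We have $\sum_vf_0(v)/(kd_v)=f_0(w)$, where $v$ runs over the $kd_w$ rows sharing a column with $w$. So summing over the two initial segments gives at most $f_0(x)^2\le\Lambda^2$. Summing over the common segment gives at most $k^{-i}$. As $k\ge2$, the total is at most $2\Lambda^2n$, which proves~\eqref{eqL2flow}.

Fix a large integer $T$, and put
\[
\eta=\frac1T\,,\qquad g=\eta^2\sum_{j=0}^{T-1}f_j\,,\qquad g'=gP\,.
\]
For large $\delta$, we have
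\begin{equation}\label{eqFlow}
\|g\|_1\ge\eta n\,,\qquad\|g'-g\|_1\le2\Lambda\eta^2n\,,\qquad\E\big(\|g\|_2^2+\|g'\|_2^2\big)=O(\eta^2n)\,.
\end{equation}

\medskip\noindent\emph{Step 3: a fractional matching.}
Give the arrow $v\to w$ the weight $p_{vw}=g_v/k$ if $g_v\le1$ and $g'_w\le1$, and weight zero otherwise. Let $a_v$ be the total weight leaving $v$. Let $b_v$ be the larger of $a_v$ and the total weight entering $v$. Then $b_v\le1$ and $b_v\le\max(g_v,g_v')$. Moreover,
\[
\sum_v(g_v-a_v)\le\|g\|_2^2+\|g'\|_2^2\,,\qquad
\sum_v(b_v-a_v)\le\|g'-g\|_1+\sum_v(g_v-a_v)\,.
\]
By~\eqref{eqFlow}, these two sums and $\sum_vb_v^2$ all have expectation $O(\eta^2n)$.

Match the particle chosen by $v$ to the row $v$ with weight $1-b_v$, and to each of its other rows $w$ with weight $p_{vw}$. This is a fractional matching of total weight $n-\sum_v(b_v-a_v)$. On $[0,1]$, we have $\varphi(1-x)=-\varphi(x)$ and
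\[
-x\log x-x\le\varphi(x)\le-x\log x-x+x^2\,.
\]
Dropping the index $v$, the sum of $\varphi$ over the edges at the particle of $v$ is therefore at least
\[
a\log k-a\log g+b\log b-b^2\ \ge\ a\log k-(g-a)+(b-a)\log\xi-\xi-b^2\,.
\]
Here we used the inequalities $b\log b\ge a\log a+(b-a)\log(b-a)$, $a\log(a/g)\ge a-g$, and $x\log x\ge x\log\xi-\xi$.

Apply Lemma~\ref{lemLelarge} with $z=1/\xi$ and $\xi=\eta^4$. We obtain
\[
\E\log Z_\xi(\To)\ge n\big(\eta\log k-O(\eta^2\log(1/\eta))\big)\,.
\]
Choose $\eta$ small and then $\delta$ large. By~\eqref{eqNZ}, $\E\log N(\To)\ge\frac12n\eta\log k$, as required.

\subsection{The number of generators -- Proof of Theorem~\ref{thmGroup}(b)}

For a prime $p$, let $\kappa_p(S)$ be $n$ minus the rank of $B[S]$ over $\mathbb F_p$. The minimum number of generators of the cokernel of $B[S]$ is $\max_p\kappa_p(S)$. We first treat a single prime, by a local version of the pinning method of~\cite{CEGHR}.

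\begin{lemma}\label{lemRank}
Let $\eta=\delta^{-1/(2k+1)}$. For every prime $p$, we have $\E\kappa_p(\To)\le3\eta n$.
\end{lemma}

\begin{proof}
Work over $\mathbb F_p$, and write $b_u$ for the columns of $B$. Give the rows independent uniform labels in $[0,1]$, independent of $R$. Call a row \emph{pinned} at time $s$ if its label is at most $s$. Fix an order on $V$. Let $L_{v,s}$ be the span of the vectors $e_w$ for pinned $w$, the vectors $b_{R(w)}$ for $w<v$, and the vectors $e_w$ for $w>v$.

Start with the pinned vectors together with the standard basis, and replace the basis vectors $e_v$ by $b_{R(v)}$ one at a time, in order. The rank drops at $v$ only if $e_v\notin L_{v,s}$ and $b_{R(v)}\in L_{v,s}$. Hence, for every $s$,
\begin{equation}\label{eqHybrid}
\E\kappa_p(\To)\le sn+\sum_v\PP\big(e_v\notin L_{v,s},\ b_{R(v)}\in L_{v,s}\big)\,.
\end{equation}

Fix $v$, and condition on $R(w)$ for all $w\ne v$. The spaces $L_{v,s}$ increase with $s$ and are independent of $R(v)$. Let $\sigma$ be the first time at which $L_{v,s}$ includes at least $\eta d_v$ of the columns containing $v$. Before this time, the conditional probability that $b_{R(v)}\in L_{v,s}$ is less than $\eta$.

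The columns containing $v$ are disjoint apart from $v$. If all the other rows of one such column in $L_{v,\sigma}$ become pinned, then $e_v$ enters the span. So, given the history up to time $\sigma$, the probability that $e_v\notin L_{v,\sigma+h}$ is at most $\exp(-h^k\eta\delta)$ for $0\le h\le1-\sigma$. It follows that
\[
\int_0^\eta\PP\big(e_v\notin L_{v,s},\ b_{R(v)}\in L_{v,s}\big)\,ds\le\eta^2+\int_0^\infty e^{-h^k\eta\delta}\,dh\le\eta^2+(\eta\delta)^{-1/k}=2\eta^2\,.
\]
Averaging~\eqref{eqHybrid} over $s\in[0,\eta]$ proves the lemma.
\end{proof}

Put $p_0=\exp(n^{1/3})$. Changing one of the independent choices $R(v)$ changes $\kappa_p(\To)$ by at most one. By the bounded differences inequality, a union bound and Lemma~\ref{lemRank},
\[
\E\max_{p\le p_0}\kappa_p(\To)\le3\eta n+O(n^{2/3})\,.
\]
Under any coupling, $\kappa_p(\T)\le\kappa_p(\To)+\|\T-\To\|_1$ for all $p$. By~\eqref{eqSparse} and $n>\delta$, we get $\E\max_{p\le p_0}\kappa_p(\T)=O_k(\eta n)$.

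Finally, let $p>p_0$. The free rank of the cokernel of $B[\T]$ is at most $\kappa_2(\T)$. Its torsion subgroup has order at most $(k+1)^{n/2}$, so the $p$-rank of this subgroup is $O_k(n/\log p)=O_k(n^{2/3})$. Thus $\kappa_p(\T)\le\kappa_2(\T)+O_k(n^{2/3})$ for all these primes simultaneously. This completes the proof of Theorem~\ref{thmGroup}.

\end{document}
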